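\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\MA}{\mathbf{MA}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\Prv}{\mathrm{Pr}}
\newcommand{\alg}[1]{\texttt{#1}}

\begin{document}
\title{On the decidability of the closed fragment of the provability logic of Markov's arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markov's arithmetic $\MA$ is Heyting arithmetic with Markov's principle and the extended Church's thesis. We prove that the variable-free fragment of its provability logic is decidable, which solves Friedman's 35th problem for $\MA$. The fragment is \textsc{coNP}-hard, and it is \textsc{PSPACE}-hard for formulas given as circuits. We also show that it is decidable whether $\MA$ proves all $\Sigma_1$-instances of a given propositional formula.
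\end{abstract}

\section{Introduction}

H.~Friedman's 35th problem \cite{Fri75} asks for a decision procedure for variable-free statements about provability. For Peano arithmetic it was solved by G.~Boolos \cite{Boo76} and, independently, by J.~van Benthem and R.~Magari. In this case polynomial time suffices \cite{CR03}. F.~Pakhomov \cite{Pak13} proved that the closed fragment of the polymodal logic $\mathbf{GLP}$ is \textsc{PSPACE}-complete, and that it is in \textsc{PTIME} for each fixed number of modalities.

For constructive theories Boolean normal forms are not available. A.~Visser solved the problem for Heyting arithmetic $\HA$ \cite{Vis02}, and later for $\HA$ with Markov's principle \cite{Vis08}. M.~Ardeshir and M.~Mojtahedi found the $\Sigma_1$-provability logic of $\HA$ \cite{AM18}, and Mojtahedi its full provability logic \cite{Moj22}. The provability logics of natural extensions of $\HA$ are among the problems collected by L.~Beklemishev and Visser \cite{BV06}. For Markov's arithmetic $\MA$, the usual formal theory of recursive constructive mathematics, even the decidability of the closed fragment has, to the best of our knowledge, remained open. The obstacle is that provability in $\MA$ is provable Kleene realizability. G.~Rose \cite{Ros53} showed that realizability validates more than intuitionistic propositional logic; see V.~Plisko's survey \cite{Pli09}.

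We solve the problem for $\MA$. For the lower bound we follow \cite{Pak13}: Boolean variables are replaced by independent closed formulas. For the algorithm, each subformula receives a finite code, the connectives become computable operations on codes, and provability becomes a test on the last code. The algorithm of \cite{Pak13} has a similar outline; its codes are systems of ordinal intervals, and ours are automata on infinite words. The new point is the operation for implication. We show that a realizer of an implication can be replaced by its behaviour on finitely many self-referential arguments.

Several other ideas are borrowed. The reduction of boxed formulas to iterated inconsistency statements follows \cite{Boo76,Vis02}. Arguments that react to the answer of a program are familiar from the Rice--Shapiro and Myhill--Shepherdson theorems. Finite automata were used as realizers, in another setting, by Pradic and Riba \cite{PR19}. The termination proof in Lemma \ref{tests} adapts the better-quasi-order argument of van Engelen, Miller and Steel \cite{EMS87}.

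\section{The Theory $\MA$}

We denote Peano arithmetic by $\PA$, and the value of the $e$-th partial recursive function at $x$ by $e\cdot x$. Any assertion about a partial term includes the assertion that it is defined. A formula is \emph{almost negative} if it is built from $\Sigma_1$-formulas by $\land$, $\to$ and $\forall$. The theory $\MA$ extends $\HA$ by two schemes:
\begin{enumerate}
\item $\forall x(F\lor\lnot F)\land\lnot\lnot\exists xF\to\exists xF$ (Markov's principle $\mathrm{MP}$);
\item $\forall x(F(x)\to\exists y\,G(x,y))\to\exists e\forall x(F(x)\to G(x,e\cdot x))$, for almost negative $F$ (the extended Church's thesis $\mathrm{ECT}_0$).
\end{enumerate}
We write $\Box F$ and $\Prv(F)$ for the standard $\Sigma_1$-formulas expressing that $F$ is provable in $\MA$ and in $\PA$, respectively.

\emph{Closed formulas} are the modal formulas built from $\bot$ by $\land,\lor,\to,\Box$. Reading $\bot$ as $0=1$ and $\Box$ as provability in $\MA$ turns a closed formula $\varphi$ into an arithmetical sentence $\varphi^*$. The \emph{closed fragment} is the language
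$$\MA_0=\{\varphi\mid\varphi\text{ is closed and }\MA\vdash\varphi^*\}.$$

By $x\rz F$ we denote formalized Kleene realizability. Recall that a realizer of $F\land G$ is a pair of realizers, a realizer of $F\lor G$ names a disjunct and gives a realizer of it, and $e\rz(F\to G)$ means $\forall x(x\rz F\to e\cdot x\rz G)$. We use the following standard results; see \cite[\S\S1.10, 3.2]{Tro73} and \cite{Fri78}.

\begin{fact}\label{real} Let $F$ be a sentence.
\begin{enumerate}
\item If $F$ is almost negative, then $\PA\vdash\exists x(x\rz F)\to F$, and $\PA\vdash F\to e\cdot0\rz F$ for some number $e$.
\item $\MA\vdash F$ iff $\PA\vdash e\cdot0\rz F$ for some number $e$.
\item $\PA\vdash\Box F\to\exists e\,\Prv(\dot e\cdot0\rz F)$.
\item If $F$ is $\Pi_2$ and $\PA\vdash F$, then $\HA\vdash F$.
\item If $F$ is $\Sigma_1$, then $\HA\vdash\Box F\leftrightarrow\Prv(F)$.
\end{enumerate}
\end{fact}

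The ``only if'' part of item 2 is the soundness of realizability. It is a primitive recursive transformation of proofs, and item 3 is its formalization. For the ``if'' part, note that $e\cdot0\rz F$ is almost negative, so over $\HA+\mathrm{MP}$ it is equivalent to its negative translation; and $\HA+\mathrm{ECT}_0$ proves $\exists x(x\rz F)\to F$. In item 5 the forward implication follows from items 1, 3 and 4. The converse follows from the formalized negative translation and $\mathrm{MP}$.

Let $S_0$ be $0=1$ and let $S_{n+1}$ be $\Prv(S_n)$. These $\Sigma_1$-sentences are false, and $\PA\vdash S_n\to S_{n+1}$. By item 5 we have $\HA\vdash(\Box^n\bot)^*\leftrightarrow S_n$.

\begin{remark}
$\MA$ proves the following instance of the Kreisel--Putnam axiom:
$$(\lnot S_1\to S_2\lor\lnot S_2)\to(\lnot S_1\to S_2)\lor(\lnot S_1\to\lnot S_2).$$
To choose a disjunct, run the realizer of the premise in parallel with the search for a witness of $S_1$. A decision procedure has to account for such arguments at every depth of nesting.
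\end{remark}

\section{A lower bound for the fragment $\MA_0$}

\begin{theorem}\label{lower} The language $\MA_0$ is \textsc{coNP}-hard. It is \textsc{PSPACE}-hard if formulas are given as circuits, that is, with every subformula written once.
\end{theorem}

Let $N_j$ be the sentence $S_{j+1}\to S_j$. For a finite set $J$, let $N_J$ be the conjunction of the $N_j$ with $j\in J$. These sentences are true and almost negative. They will play the role of literals.

\begin{lemma}\label{indep} Let $J$ be a finite set of numbers.
\begin{enumerate}
\item $\MA\vdash N_J\to N_j$ iff $j\in J$.
\item If $\MA\vdash N_J\to F\lor G$, then $\MA\vdash N_J\to F$ or $\MA\vdash N_J\to G$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose $j\notin J$ and $\MA\vdash N_J\to N_j$. By Fact \ref{real}(1,2), $\PA$ proves this implication too. The $S_i$ form a chain, so $\PA\vdash\lnot N_j\to N_i$ for every $i\ne j$. Hence $\PA\vdash N_j$. L\"ob's theorem gives $\PA\vdash S_j$, which is impossible. The converse is trivial.

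2. By Fact \ref{real}(1,2) there is a closed partial term $t$ with $\PA\vdash N_J\to t\rz(F\lor G)$. Since $N_J$ is true, $t$ has a value, and $\PA$ verifies this computation. Say the value names the disjunct $F$ and the number $m$. Then $\PA\vdash N_J\to m\rz F$. So the constant function $m$ provably realizes $N_J\to F$, and $\MA\vdash N_J\to F$.
\end{proof}

Consider a quantified Boolean formula $Q_0x_0\ldots Q_{n-1}x_{n-1}\,\theta$, where $\theta$ is built from literals by $\land$ and $\lor$. We define:
\begin{itemize}
\item $F_n$ is $\theta$ with each literal $x_i$ replaced by $N_{2i}$ and each literal $\lnot x_i$ by $N_{2i+1}$;
\item $F_i$ is $(N_{2i}\lor N_{2i+1})\to F_{i+1}$, if $Q_i=\forall$;
\item $F_i$ is $(N_{2i}\to F_{i+1})\lor(N_{2i+1}\to F_{i+1})$, if $Q_i=\exists$.
\end{itemize}
An assignment to $x_0,\ldots,x_{i-1}$ determines the set $J$ that contains, for each $l<i$, the number $2l$ if $x_l$ is true and $2l+1$ otherwise. We claim that $\MA\vdash N_J\to F_i$ iff $Q_ix_i\ldots Q_{n-1}x_{n-1}\theta$ is true under the assignment. For $i=n$ this follows from Lemma \ref{indep} by induction on $\theta$. The step from $i+1$ to $i$ is propositional logic if $Q_i=\forall$, and it uses Lemma \ref{indep}(2) if $Q_i=\exists$.

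Thus $\MA\vdash F_0$ iff the given formula is true. The closed formula corresponding to $F_0$ has polynomially many subformulas. If all quantifiers are universal, it has polynomial length. This proves Theorem \ref{lower}.

\section{Decidability of the fragment $\MA_0$}

\begin{theorem}\label{main} The language $\MA_0$ is decidable. Moreover, for a closed formula $\varphi\notin\MA_0$ one can compute a number $m$ such that $\HA\vdash(\Box\varphi)^*\leftrightarrow S_m$.
\end{theorem}

We begin with an outline. Boxes are eliminated from the inside out, so the main task is to evaluate $\Box F$ for a propositional combination $F$ of $S_0,\ldots,S_k$. The algorithm does this as follows.
\begin{enumerate}
\item It takes as \emph{worlds} the $k+1$ possible distributions of truth values of $S_0,\ldots,S_k$.
\item It assigns a code to every subformula of $F$, using functions \alg{Const}, \alg{Conj}, \alg{Disj} and \alg{Impl}. A code specifies, for each world, a regular set of infinite words. Provably in $\PA$, realizers of the subformula and programs for words from the set of the actual world can be converted into each other.
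\item It finds the worlds from which the code of $F$ is \emph{solvable}. Roughly, this means that a correct word can be produced by a program that learns about the actual world only by finding witnesses of $\Sigma_1$-sentences.
\item It reads off from these worlds the normal form of $\Box F$.
\end{enumerate}

Now we give the definitions. Fix a finite nonempty set $W$ of worlds. A \emph{stream} is an infinite word over a finite nonempty alphabet, and $\beta|n$ is the prefix of $\beta$ of length $n$. A \emph{code} is a tuple
$$A=(\Sigma,Q,q_0,\delta,(\mathcal F_w)_{w\in W}),$$
where $(\Sigma,Q,q_0,\delta)$ is a complete deterministic finite automaton and each $\mathcal F_w$ is a family of subsets of $Q$. By $A_w$ we denote the set of streams for which the set of states visited infinitely often belongs to $\mathcal F_w$. Sets of this form are called \emph{regular}. They are Borel.

A map $\tau\colon\Delta^*\to\Sigma$ is \emph{finite-state} if $\tau(u)$ is determined by the state of a fixed finite automaton after reading $u$. For a stream $\beta$ we define the stream $\tau[\beta]$ by $\tau[\beta](n)=\tau(\beta|n)$. Product constructions show that regular sets are effectively closed under Boolean operations and under preimages by the maps $\beta\mapsto\tau[\beta]$. They also show that any $W$-indexed family of regular sets over one alphabet is given by a single code.

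A \emph{loop} is the set of states of a nonempty closed path. For a fixed automaton, $\PA$ proves that the states visited infinitely often on a computable stream form a loop. Hence $\PA$ verifies the product constructions. Also, if a fixed automaton accepts all streams, then $\PA$ proves that it accepts all computable streams, since this reduces to a finite check of the reachable loops. All streams in our arguments inside $\PA$ are computable.

The next two results are used outside $\PA$.

\begin{fact}[B\"uchi and Landweber \cite{BL69}]\label{BL} Suppose two players alternately choose letters from finite alphabets, and the set of plays won by the second player is regular. Then one of them has a finite-state winning strategy. The winner and the strategy can be computed.
\end{fact}

\begin{fact}[Galvin and Prikry \cite{GP73}]\label{GP} Let $c$ be a Borel map from the infinite subsets of $\omega$ to a finite set. Then $c$ is constant on the infinite subsets of some infinite set.
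\end{fact}

Let $A$ and $B$ be codes with alphabets $\Sigma$ and $\Gamma$. Put $\Delta=\Gamma\cup\{\natural\}$, where the new letter $\natural$ is a pause. Let $B'_w$ be the set of those $\beta\in\Delta^\omega$ that become an infinite word from $B_w$ when the pauses are erased. This set is regular: the automaton keeps its state on a pause and records whether the last letter was a pause.

A \emph{test} is a finite-state map $\tau\colon\Delta^*\to\Sigma$. It writes an argument for a function while watching the answer. For $\beta\in\Delta^\omega$ we put
$$\ell_\tau(\beta)=\{w\in W\mid\text{if }\tau[\beta]\in A_w\text{, then }\beta\in B'_w\}.$$
These are the worlds in which the answer $\beta$ passes the test.

A list of tests $\tau_0,\ldots,\tau_{m-1}$, possibly empty, determines a game. In each round Opponent chooses an element of $\Delta^m\times\Sigma$, and then Proponent chooses an element of $\Delta$. So Opponent produces streams $\gamma_0,\ldots,\gamma_{m-1},\alpha$, and Proponent produces a stream $\beta$. Proponent wins if for every world $w$
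\begin{equation}\label{win}
w\in\bigcap_{i<m}\ell_{\tau_i}(\gamma_i)\ \text{ and }\ \alpha\in A_w\quad\Longrightarrow\quad\beta\in B'_w.
\end{equation}
This winning condition is regular.

\begin{lemma}\label{tests} Given codes $A$ and $B$, one can compute a list of tests and a finite-state winning strategy for Proponent in the game of this list.
\end{lemma}
\begin{proof}
We start with the empty list. Given $\tau_0,\ldots,\tau_{m-1}$, we apply Fact \ref{BL} to their game. If Proponent wins, we stop. Otherwise we obtain a finite-state winning strategy for Opponent. It consists of finite-state maps
$$\sigma_m^0,\ldots,\sigma_m^{m-1}\colon\Delta^*\to\Delta\quad\text{and}\quad\tau_m\colon\Delta^*\to\Sigma,$$
which give the components of his next move from the earlier moves of Proponent. We append $\tau_m$ to the list and continue.

Suppose that the process never stops. Write $\ell_m$ for $\ell_{\tau_m}$. Whatever stream $\beta$ Proponent plays against the $m$-th strategy, condition (\ref{win}) fails. So some world belongs to $\ell_i(\sigma_m^i[\beta])$ for all $i<m$ and does not belong to $\ell_m(\beta)$. In particular,
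\begin{equation}\label{neq}
\ell_i(\sigma_m^i[\beta])\ne\ell_m(\beta)\qquad\text{for all }i<m\text{ and all }\beta\in\Delta^\omega.
\end{equation}

For an infinite set $X=\{m_0<m_1<\ldots\}$ put $X^-=X\setminus\{m_0\}$. We define streams $\beta_X$ for all $X$ simultaneously, by recursion on $n$:
$$\beta_X(n)=\sigma_{m_1}^{m_0}(\beta_{X^-}|n).$$
Then $\beta_X=\sigma_{m_1}^{m_0}[\beta_{X^-}]$. The letter $\beta_X(n)$ depends only on $m_0,\ldots,m_{n+1}$, so $X\mapsto\beta_X$ is continuous. Therefore $c(X)=\ell_{m_0}(\beta_X)$ is a Borel map into the finite set $\mathcal P(W)$. By (\ref{neq}), $c(X)\ne c(X^-)$ for every $X$. This contradicts Fact \ref{GP}.
\end{proof}

We now connect codes with arithmetic. Suppose we have sentences $H_w$, for $w\in W$, such that
\begin{itemize}
\item[(H1)] $\PA$ proves that exactly one of the $H_w$ holds.
\end{itemize}
When reasoning in $\PA$, we call the corresponding $w$ the \emph{actual world}. We identify letters with numbers and write $\hat x$ for the function $n\mapsto x\cdot n$. Let $x\Vdash A$ be the formula saying that $\hat x$ is total and belongs to $A_w$ for the actual world $w$. A code $A$ \emph{represents} a sentence $F$ if there are numbers $f$ and $g$, called \emph{conversions}, such that
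$$\PA\vdash\forall x(x\rz F\to f\cdot x\Vdash A),\qquad\PA\vdash\forall x(x\Vdash A\to g\cdot x\rz F).$$

For $U\subset W$ let $\alg{Const}(U)$ be the code over a one-letter alphabet that accepts its only stream exactly in the worlds from $U$. By Fact \ref{real}(1), it represents every almost negative sentence that is $\PA$-equivalent to $\bigvee_{w\in U}H_w$.

\begin{lemma}\label{ops} There are computable functions \alg{Conj}, \alg{Disj} and \alg{Impl} on codes with the following property. For any sentences $H_w$ satisfying (H1), if $A$ represents $F$ and $B$ represents $G$, then $\alg{Conj}(A,B)$, $\alg{Disj}(A,B)$ and $\alg{Impl}(A,B)$ represent $F\land G$, $F\lor G$ and $F\to G$, respectively.
\end{lemma}
\begin{proof}
The code $\alg{Conj}(A,B)$ has the alphabet $\Sigma\times\Gamma$ and accepts $A_w\times B_w$ in the world $w$. The conversions pair and unpair streams.

For $\alg{Disj}(A,B)$ we make the alphabets disjoint and accept $A_w\cup B_w$ in the world $w$. A realizer of the disjunction is converted according to the disjunct that it names. In the other direction, the first letter of an accepted stream names the disjunct.

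For implication, take the tests $\tau_0,\ldots,\tau_{m-1}$ and the strategy $\rho$ given by Lemma \ref{tests}. Let $\alg{Impl}(A,B)$ be the code $C$ over $\Delta^m$ with
$$C_w=\{(\gamma_0,\ldots,\gamma_{m-1})\mid w\in\ell_{\tau_i}(\gamma_i)\text{ for all }i<m\}.$$
We reason in $\PA$, and $w$ denotes the actual world. By composing with the conversions for $F$ and $G$, we can pass in both directions between realizers of $F\to G$ and numbers $e$ such that
\begin{equation}\label{fun}
\forall x(x\Vdash A\to e\cdot x\Vdash B).
\end{equation}
It remains to pass between such numbers $e$ and numbers $c\Vdash C$.

\emph{From $e$ to $c$.} For arbitrary $e$ and $x$ we define a stream $\pi_{e,x}\in\Delta^\omega$. Run the computations of $(e\cdot x)\cdot0$, $(e\cdot x)\cdot1,\ldots$ one after another, one step at each stage. If a computation ends at stage $n$ with a value in $\Gamma$, then $\pi_{e,x}(n)$ is this value. Otherwise $\pi_{e,x}(n)=\natural$. The function $(e,x,n)\mapsto\pi_{e,x}(n)$ is primitive recursive. If $e\cdot x\Vdash B$, then $\pi_{e,x}\in B'_w$.

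By the recursion theorem we compute from $e$ numbers $x_0,\ldots,x_{m-1}$ such that
$$\hat x_i=\tau_i[\pi_{e,x_i}].$$
The right side is total for any value of $x_i$, so $\hat x_i$ is total. Put $\gamma_i=\pi_{e,x_i}$, and let $c$ be an index of $(\gamma_0,\ldots,\gamma_{m-1})$. Assume (\ref{fun}). If $\tau_i[\gamma_i]\in A_w$, then $x_i\Vdash A$. Hence $e\cdot x_i\Vdash B$, and so $\gamma_i\in B'_w$. Thus $w\in\ell_{\tau_i}(\gamma_i)$ for every $i$, which means that $c\Vdash C$.

\emph{From $c$ to $e$.} Let $e\cdot x$ be an index of the following program: play $\rho$ against the streams $\hat c$ and $\hat x$, and erase the pauses from the resulting stream $\beta$. Such an $e$ is computable from $c$. The statement that $\rho$ is winning says that a fixed automaton accepts all streams, so it is available in $\PA$ for computable streams. If $c\Vdash C$ and $x\Vdash A$, then (\ref{win}) gives $\beta\in B'_w$. Hence $e\cdot x\Vdash B$, and (\ref{fun}) holds.
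\end{proof}

Now let $\prec$ be a strict partial order on $W$. We consider two more conditions on the sentences $H_w$:
\begin{itemize}
\item[(H2)] for each $w$ there is a $\Sigma_1$-sentence $E_w$ with $\PA\vdash E_w\leftrightarrow\bigvee_{v\succeq w}H_v$;
\item[(H3)] $\PA\vdash H_w\to\lnot\Prv(\lnot H_v)$ whenever $w\prec v$.
\end{itemize}
For a code $A$ we define sets of states $K_w$ and $G_w$ by recursion, starting from the maximal worlds:
\begin{itemize}
\item $K_w=\bigcap_{v\succ w}G_v$, where the empty intersection is $Q$;
\item $G_w$ consists of the states $q\in K_w$ from which a path inside $K_w$ leads to a loop that is contained in $K_w$ and belongs to $\mathcal F_w$.
\end{itemize}
These sets are computable from $A$ and $\prec$. We call $A$ \emph{solvable from $w$} if $q_0\in G_w$.

\begin{lemma}\label{solv} Assume (H1), and let $A$ represent $F$.
\begin{enumerate}
\item If (H2) holds and $A$ is solvable from $w$, then $\MA\vdash E_w\to F$.
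\item If (H3) holds and $A$ is not solvable from $w$, then $\PA\vdash\Box F\to\Prv(\lnot H_w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ and $g$ be the conversions.

1. For each $v\in W$ and $q\in G_v$, fix an ultimately periodic stream $u_{v,q}$ whose run from $q$ stays in $K_v$ and visits infinitely often a set of states from $\mathcal F_v$. Consider a program that keeps a current world $v$ and outputs one letter at each stage. It starts with $v=w$ and follows $u_{w,q_0}$. At stage $n$ it first checks whether $E_{v'}$ has a witness below $n$ for some $v'\succ v$. If so, it replaces $v$ by the first such $v'$ and starts to follow $u_{v',q}$, where $q$ is the state of $A$ after the output so far. This is possible because $q\in K_v\subset G_{v'}$. Let $x$ be an index of the output stream.

Reason in $\PA$. Assume $E_w$, and let $h$ be the actual world. By (H2), the current world $v$ always satisfies $v\preceq h$. It changes only finitely often. Its final value is $h$, since otherwise a witness of $E_h$ would cause one more change. So the output ends with a stream $u_{h,q}$, read from the state $q$. Hence $x\Vdash A$.

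Thus $\PA\vdash E_w\to g\cdot x\rz F$. By Fact \ref{real}(1), the function $y\mapsto g\cdot x$ provably realizes $E_w\to F$. It remains to apply Fact \ref{real}(2).

2. Let $V(e)$ be the formula $f\cdot(e\cdot0)\Vdash A$. Let $O_v(e)$ be the $\Sigma_1$-formula saying that, for some $n\ge0$, the values $(f\cdot(e\cdot0))\cdot i$ with $i<n$ are defined and form a word that leads $A$ from $q_0$ to a state outside $G_v$.

\textbf{Claim:} for each world $v$,
$$\PA\vdash\forall e\bigl(V(e)\land\Prv(V(\dot e))\land O_v(e)\to\lnot H_v\bigr).$$

We may assume the claim for all $v'\succ v$. Reason in $\PA$, and suppose $V(e)$, $\Prv(V(\dot e))$ and $H_v$. Suppose that $O_{v'}(e)$ holds for some $v'\succ v$. By provable $\Sigma_1$-completeness, all three premises of the claim for $v'$ are provable for this $e$. Hence $\Prv(\lnot H_{v'})$, contrary to (H3). So the run of $A$ on the stream with index $f\cdot(e\cdot0)$ stays in $K_v$. By $V(e)$ and $H_v$, the states that it visits infinitely often form a loop from $\mathcal F_v$. Therefore every state of the run lies in $G_v$, and $O_v(e)$ fails. This proves the claim.

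Since $q_0\notin G_w$, the empty word shows that $\PA\vdash\forall e\,O_w(e)$. Reason in $\PA$ again, and assume $\Box F$. By Fact \ref{real}(3) and the choice of $f$, there is an $e$ with $\Prv(V(\dot e))$. Then all three premises of the claim for $w$ are provable for this $e$. Hence $\Prv(\lnot H_w)$.
\end{proof}

We are ready to prove Theorem \ref{main}.

\begin{proof}
By recursion on a closed formula $\varphi$ we compute a propositional combination $\varphi^\circ$ of the sentences $S_j$ such that $\HA\vdash\varphi^*\leftrightarrow\varphi^\circ$. We put $\bot^\circ=S_0$ and let $\circ$ commute with $\land$, $\lor$ and $\to$.

Consider a formula $\Box\psi$. Let $F=\psi^\circ$, and let $k$ bound the indices $j$ of the sentences $S_j$ from which $F$ is built. We have $\HA\vdash(\Box\psi)^*\leftrightarrow\Box F$. Put $W=\{0,\ldots,k\}$, and let $w\prec v$ mean $w>v$. Define
$$H_w=S_{w+1}\land\lnot S_w\quad(w<k),\qquad H_k=\lnot S_k.$$
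Condition (H1) is clear. Condition (H2) holds with $E_w=S_{w+1}$ for $w<k$ and $E_k=(0=0)$. Furthermore,
\begin{equation}\label{lob}
\PA\vdash\Prv(\lnot H_v)\to S_{v+1}\qquad\text{for all }v\le k.
\end{equation}
For $v<k$ this is the formalized L\"ob theorem, and for $v=k$ it holds by definition. If $v<w$, then $\PA\vdash H_w\to\lnot S_{v+1}$. So (\ref{lob}) implies (H3).

For $j\le k$, the code $\alg{Const}(\{w\mid w<j\})$ represents $S_j$. By Lemma \ref{ops} we compute a code $A$ that represents $F$. There are two cases.

If $A$ is solvable from $k$, then $\MA\vdash F$ by Lemma \ref{solv}(1). Hence $\HA\vdash\Box F$, and we put $(\Box\psi)^\circ=(S_0\to S_0)$.

Otherwise, let $d\le k$ be the least number such that $A$ is not solvable from $d$. Then $\MA\vdash S_d\to F$. This is trivial for $d=0$, and for $d>0$ it is Lemma \ref{solv}(1) for the world $d-1$. With Fact \ref{real}(5) we obtain
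$$\HA\vdash S_{d+1}\to\Box S_d,\qquad\HA\vdash\Box S_d\to\Box F.$$
On the other hand, Lemma \ref{solv}(2) and (\ref{lob}) give $\PA\vdash\Box F\to S_{d+1}$. This is an implication between $\Sigma_1$-sentences, so by Fact \ref{real}(4) it is provable in $\HA$. We put $(\Box\psi)^\circ=S_{d+1}$. Since $S_{d+1}$ is false, in this case $\MA\nvdash F$.

Thus $\varphi\in\MA_0$ iff the first case occurs in the computation of $(\Box\varphi)^\circ$. In the second case the computation returns the required sentence $S_m$.
\end{proof}

\section{The fragment $\MA_\Sigma$}

Let $\MA_\Sigma$ be the set of propositional formulas $\varphi(p_1,\ldots,p_n)$ such that $\MA\vdash\varphi(F_1,\ldots,F_n)$ for all $\Sigma_1$-sentences $F_1,\ldots,F_n$.

\begin{theorem}\label{sigma} The language $\MA_\Sigma$ is decidable.
\end{theorem}

We need the basic properties of Solovay's construction.

\begin{fact}[Solovay \cite{Sol76}]\label{solovay} For every finite partial order $(W,\prec)$ with a least element $r$ there are sentences $H_w$ that satisfy (H1)--(H3) and such that $H_r$ is true.
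\end{fact}

Here $H_w$ says that Solovay's function has the limit $w$, and $E_w$ says that it reaches some $v\succeq w$. Now we prove Theorem \ref{sigma}.

\begin{proof}
Let $W$ be the set of all subsets of $\{1,\ldots,n\}$, ordered by proper inclusion. Compute a code $A$ from $\varphi$ by Lemma \ref{ops}, using $\alg{Const}(\{w\mid i\in w\})$ for $p_i$ and $\alg{Const}(\emptyset)$ for $\bot$. We show that $\varphi\in\MA_\Sigma$ iff $A$ is solvable from $\emptyset$.

Suppose $A$ is solvable from $\emptyset$, and let $F_1,\ldots,F_n$ be $\Sigma_1$-sentences. Let $H_w$ say that $F_i$ holds exactly for $i\in w$. Then (H1) and (H2) hold, with $E_\emptyset=(0=0)$, and $A$ represents $\varphi(F_1,\ldots,F_n)$. By Lemma \ref{solv}(1), $\MA$ proves this sentence.

Suppose $A$ is not solvable from $\emptyset$. Take the sentences $H_w$ from Fact \ref{solovay}, and put $F_i=E_{\{i\}}$. Again $A$ represents $\varphi(F_1,\ldots,F_n)$. If $\MA$ proved this sentence, then Lemma \ref{solv}(2) and the soundness of $\PA$ would give $\PA\vdash\lnot H_\emptyset$. But $H_\emptyset$ is true.
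\end{proof}

\begin{remark}
The same code $A$ decides whether a single number realizes $\varphi(\lnot F_1,\ldots,\lnot F_n)$ for all arithmetical sentences $F_i$. Let $H_w$ say that $F_i$ has no realizer exactly for $i\in w$. The conversions for $\lnot F_i$ are constant functions, and the conversions built in Lemma \ref{ops} make no reference to the $H_w$. So $A$ represents all these instances with the same conversions. Every world is the actual one for some instance, and a nonempty regular set contains a computable stream. Hence such a number exists iff $\bigcap_wA_w\ne\emptyset$.
\end{remark}

\section{Conclusion and perspectives}

We have not determined the exact complexity of $\MA_0$. The proof of Lemma \ref{tests} gives no explicit bound on the number of tests, so Theorem \ref{main} comes with no explicit bound on the running time. It would be interesting to know whether the problem is elementary, and whether it is \textsc{PSPACE}-hard for formulas written in the usual way. We also have no description of $\MA_0$ by a short list of axiom schemes.

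Theorems \ref{main} and \ref{sigma} treat two parts of the $\Sigma_1$-provability logic of $\MA$: the formulas without variables and the formulas without boxes. Lemma \ref{ops} still applies when both are present. What is missing is a replacement for the normal form of $\Box F$, since the $\Sigma_1$-sentences involved no longer form a chain. We leave the decidability of this logic open.

\end{document}
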